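\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\GW}{G_{\mathrm{walk}}}
\newcommand{\GT}{G_{\mathrm{tree}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Random walks on quasirandom graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Barber and Long showed that the edges used by a random walk of length $\alpha n^2$ on an $n$-vertex quasirandom graph are likely to form another quasirandom graph. We give a short proof, based on a linear recurrence for the number of edges that the walk has not yet used. We also extend their result on random embeddings of trees to trees of small linear maximum degree, answering a question of theirs.
\end{abstract}

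\section{Introduction}
\label{sec:intro}

For sets $A$ and $B$ of vertices in a graph $G$, write $e_G(A,B)$ for the number of pairs $(a,b)\in A\times B$ such that $ab$ is an edge. If $G$ has $n$ vertices and $\rho\binom n2$ edges, then we call it \emph{$\epsilon$-quasirandom} when
\[
 |e_G(A,B)-\rho|A||B||<\epsilon|A||B| \qquad\text{whenever } |A|,|B|\geq\epsilon n .
\]
Conditions of this kind go back to Thomason \cite{Thomason} and to Chung, Graham and Wilson \cite{CGW}; see \cite{KS} for a survey.

A \emph{random walk} $W=(W_0,\dotsc,W_\ell)$ on $G$ moves at each step to a uniformly chosen neighbour of its current position. Let $\GW$ be the spanning subgraph of $G$ formed by the edges that it traverses. Motivated by their work on tree packing \cite{BHPT}, B\"ottcher, Hladk\'y, Piguet and Taraz asked whether $\GW$ inherits quasirandomness from $G$ when $\ell=\alpha n^2$. Barber and Long \cite{BL} proved that it does.

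Here is a reason to expect this. Let $G$ have $m$ edges, and fix a set $F$ of them.
\begin{enumerate}
 \item[(1)] Seen from a few steps earlier, a typical step of $W$ is along an almost uniformly random edge of $G$.
 \item[(2)] If $u$ edges of $F$ are still untraversed, then such a step finds one of them with probability about $u/m$. So $u$ shrinks on average by a factor of $1-1/m$ per step, and ends near $e^{-\ell/m}|F|$.
\end{enumerate}
The obstacle is that (1) can fail for long periods, since a quasirandom graph may contain small traps for the walk. We will see that the total cost of these failures is bounded by a single random variable \emph{that does not depend on $F$}. This variable stays outside the union bound over $F$, so a first moment estimate is enough to control it. We obtain the main theorem of \cite{BL}, with explicit error terms.

\begin{theorem}\label{thm:general}
 Fix $\alpha,\rho,\eta>0$ and let $\epsilon>0$ be sufficiently small. Suppose that $G$ is an $\epsilon$-quasirandom graph with $n$ vertices and $\rho\binom n2$ edges, where $n$ is sufficiently large, and that $W$ is a random walk of length $\alpha n^2$ from any vertex $W_0$ with $|d(W_0)-\rho n|\leq\epsilon n$. Then, with probability $1-O(\sqrt\epsilon)$, the graph $\GW$ has $(1-e^{-2\alpha/\rho}+O(\sqrt\epsilon))\rho\binom n2$ edges and is $\eta$-quasirandom.
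\end{theorem}

Barber and Long reach a stronger conclusion when the minimum degree is at least $C\epsilon^{1/4}n$. Our argument gives this too, under a weaker hypothesis.

\begin{theorem}\label{thm:mindeg}
 Fix $\alpha,\rho,\epsilon>0$. Suppose that $G$ is an $\epsilon$-quasirandom graph with $n$ vertices, $\rho\binom n2$ edges and minimum degree at least $\epsilon n$, and that $W$ is a random walk of length $\alpha n^2$ with any initial distribution. Then, with probability $1-o(1)$, the graph $\GW$ has $(1-e^{-2\alpha/\rho}+o(1))\rho\binom n2$ edges and is $\epsilon$-quasirandom.
\end{theorem}

The only earlier proofs of these results that we know of are those in \cite{BL}. They couple the walk to a `list model', analyse that model by Talagrand's inequality, and then estimate the number of visits to each vertex. For Theorem~\ref{thm:general}, this last step takes a second list model made of blocks of the walk, and a union bound over multisets of blocks. Our proofs of Theorems~\ref{thm:general} and~\ref{thm:mindeg} need no auxiliary model, visit counts or eigenvalues, and the only theorem they quote is Azuma's inequality.

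Section~\ref{sec:untraversed} makes (2) precise for an arbitrary dense graph. We then verify (1) in two settings, independently of each other: Section~\ref{sec:mindeg} gives Theorem~\ref{thm:mindeg} and Section~\ref{sec:general} gives Theorem~\ref{thm:general}. Section~\ref{sec:trees}, which is not needed for either theorem, answers the question about trees at the end of \cite{BL}.

Several ingredients come from earlier work. From Barber and Long we take the observation that two steps from a vertex of typical degree nearly mix the walk, and the use of Markov's inequality to dismiss the other vertices. Following a random process through its expected one-step changes is the idea of the differential equation method \cite{Wormald}. Splitting time into arithmetic progressions is a standard device, which also appears in \cite{BL}. The untraversed edges have been studied, under the name \emph{vacant net}, by Cooper and Frieze \cite{CF}. For other properties of $\GW$ in random and pseudorandom graphs, see \cite{CW,FKMP,KM}.

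Throughout the paper we write
\[
 V=V(G),\qquad m=\rho\binom n2,\qquad \ell=\alpha n^2,\qquad p=1-e^{-2\alpha/\rho}.
\]
Constants implied by $O(\cdot)$ depend only on $\alpha$ and $\rho$. We take $n$ large in terms of all the fixed parameters, and $o(1)$ refers to $n\to\infty$. We treat $\alpha n$ and $\alpha n^2$ as integers, as rounding affects none of the estimates.

\section{The untraversed edges}
\label{sec:untraversed}

Let $P$ be the transition matrix of the walk, and let $\pi_v=d(v)/2m$, so that $\pi P=\pi$. (Isolated vertices are never visited, and we ignore them when dividing by degrees.) The \emph{total variation distance} between two distributions on $V$ is
\[
 d_{TV}(\mu,\nu)=\max_{S\subseteq V}\,(\mu(S)-\nu(S))=1-\sum_{v}\min(\mu_v,\nu_v).
\]
The means under $\mu$ and $\nu$ of a function with values in $[0,1]$ differ by at most $d_{TV}(\mu,\nu)$. In particular, applying a stochastic matrix to both distributions cannot increase their distance. Let $\delta_k(v)$ be the distance between $\pi$ and the distribution of the walk $k$ steps after starting at $v$.

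We use the following form of Azuma's inequality \cite{Azuma}.

\begin{theorem}[Azuma's inequality]\label{thm:azuma}
 If $Z_1,\dotsc,Z_N$ are random variables with $|Z_i|\leq1$ and $\EE(Z_i\mid Z_1,\dotsc,Z_{i-1})=0$ for each $i$, then $\PP(|\sum_iZ_i|\geq x)\leq2e^{-x^2/(2N)}$ for all $x>0$.
\end{theorem}

Our main lemma does not assume that $G$ is quasirandom. For Theorem~\ref{thm:general} only the case $k=2$ is needed.

\begin{lemma}\label{lem:main}
 Let $W$ be a random walk of length $\ell$ on a graph $G$ with $n$ vertices and $m$ edges. Let $1\leq k\leq n$ and $D=\sum_{t=0}^{\ell-1}\delta_k(W_t)$. Then, with probability $1-o(1)$,
 \[
  |e_{\GW}(A,B)-p\,e_G(A,B)|\leq2D+O(kn^{3/2})\qquad\text{for all }A,B\subseteq V.
 \]
\end{lemma}

\begin{proof}
 Fix $F\subseteq E(G)$. Let $F_t$ be the set of edges of $F$ not traversed by $W_0,\dotsc,W_t$, let $u_t=|F_t|$, and let $Y_t=u_t-u_{t+1}$ be the indicator of the event $W_tW_{t+1}\in F_t$. For $k\leq t<\ell$, put $y_t=\EE(Y_t\mid W_0,\dotsc,W_{t-k})$. We claim that
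 \begin{equation}\label{eq:drift}
  |y_t-u_t/m|\leq\delta_k(W_{t-k})+kn/m .
 \end{equation}
 Condition on $W_0,\dotsc,W_{t-k}$, and let $f(v)$ count the edges of $F_{t-k}$ at $v$. The next $k$ steps use at most $k$ edges. So if they lead to $W_t=v$, by whatever route, then the probability that $Y_t=1$ lies between $\max(f(v)-k,0)/d(v)$ and $f(v)/d(v)$. These two functions of $v$ take values in $[0,1]$, and their means under $\pi$ lie between $(2u_{t-k}-kn)/2m$ and $u_{t-k}/m$. Replacing $\pi$ by the conditional distribution of $W_t$ changes each mean by at most $\delta_k(W_{t-k})$. Since $u_t\leq u_{t-k}\leq u_t+k$, this proves \eqref{eq:drift}.

 Now let $q=1-1/m$. Iterating the identity $u_{t+1}=qu_t+(u_t/m-y_t)+(y_t-Y_t)$ gives
 \[
  u_\ell=q^{\ell-k}u_k+\sum_{t=k}^{\ell-1}q^{\ell-1-t}(u_t/m-y_t)+\sum_{t=k}^{\ell-1}q^{\ell-1-t}(y_t-Y_t).
 \]
 As $q^{\ell-k}=1-p+O(1/n)$, the leading term is $(1-p)|F|+O(n)$. By \eqref{eq:drift}, the first sum has absolute value at most $D+O(kn)$.

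 In the second sum, the term with index $t$ lies in $[-1,1]$, is determined by $W_0,\dotsc,W_{t+1}$, and has mean zero given $W_0,\dotsc,W_{t-k}$. So Theorem~\ref{thm:azuma} applies to the terms in each residue class modulo $k+1$. Taking $x=2\sqrt{\ell n}$, we find that the second sum is $O(kn^{3/2})$ except with probability at most $2(k+1)e^{-2n}$. Outside this exceptional event, the number $|F|-u_\ell$ of traversed edges of $F$ is within $D+O(kn^{3/2})$ of $p|F|$.

 Since $4<e^2$, with probability $1-o(1)$ this holds for all of the at most $4^n$ sets $F(A,B)=\{ab\in E(G):a\in A,\ b\in B\}$. The lemma follows, because $e_G(A,B)=|F(A,B)|+|F(A\cap B,A\cap B)|$, and $e_{\GW}(A,B)$ is the corresponding count of traversed edges.
\end{proof}

An estimate of this form passes quasirandomness on from $G$.

\begin{proposition}\label{prop:transfer}
 Let $G$ be $\epsilon$-quasirandom with $n$ vertices and $m$ edges, let $\eta\geq\epsilon$ and let $3\theta\leq(1-p)\eta^3$. If a graph $H$ on $V$ satisfies $|e_H(A,B)-p\,e_G(A,B)|\leq\theta n^2$ for all $A,B\subseteq V$, then $H$ has $(p+O(\theta))m$ edges and is $\eta$-quasirandom.
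\end{proposition}

\begin{proof}
 Let $H$ have $\rho'\binom n2$ edges. Taking $A=B=V$ shows that $|\rho'-p\rho|\leq2\theta$. So, for $|A|,|B|\geq\eta n$,
 \[
  |e_H(A,B)-\rho'|A||B||<3\theta n^2+p\epsilon|A||B|\leq\eta|A||B|. \qedhere
 \]
\end{proof}

It remains to show that $D$ is small.

\section{Bounded minimum degree}
\label{sec:mindeg}

When every neighbourhood is large enough for quasirandomness to apply to it, we can use Doeblin's classical argument for the convergence of a Markov chain (see the proof of \cite[Theorem 4.9]{LPW}).

\begin{proof}[Proof of Theorem~\ref{thm:mindeg}]
 The average degree $\rho(n-1)$ is at least $\epsilon n$, so $c=\rho(\rho-\epsilon)/2$ is a positive constant. For all $u,v\in V$,
 \[
  (P^3)_{uv}\geq\frac{e_G(N(u),N(v))}{d(u)n^2}\geq\frac{(\rho-\epsilon)d(v)}{n^2}\geq c\pi_v .
 \]
 Thus $P^3=c\Pi+(1-c)Q$, where every row of $\Pi$ is $\pi$ and $Q$ is stochastic. For any distribution $\mu$ we have $\mu P^3-\pi=(1-c)(\mu-\pi)Q$, so $\delta_{3j}(v)\leq(1-c)^j$ for all $v$ and $j$. Taking $k=3\lceil\log n\rceil$ in Lemma~\ref{lem:main} therefore makes $2D+O(kn^{3/2})=o(n^2)$. Now apply Proposition~\ref{prop:transfer} with $\eta=\epsilon$ and $\theta=o(1)$.
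\end{proof}

\section{General case}
\label{sec:general}

From now on $G$ is any $\epsilon$-quasirandom graph with $n$ vertices and $m$ edges, and $\epsilon$ is small. For \emph{all} $A,B\subseteq V$ we have
\begin{equation}\label{eq:allsets}
 e_G(A,B)\geq\rho|A||B|-\epsilon n^2,
\end{equation}
since the right-hand side is negative if either set has fewer than $\epsilon n$ elements. As in \cite{BL}, call $v$ \emph{balanced} if $|d(v)-\rho n|\leq\epsilon n$. Fewer than $\epsilon n$ vertices have degree above $(\rho+\epsilon)n$, as otherwise they and $V$ would violate quasirandomness. The same goes for degrees below $(\rho-\epsilon)n$, so fewer than $2\epsilon n$ vertices are unbalanced.

\begin{lemma}\label{lem:mixing}
 Let $W$ start at a balanced vertex $v$. Then the distribution of $W_2$ is within distance $O(\epsilon)$ of both $\pi$ and the uniform distribution. Moreover, $\PP(W_t\text{ is unbalanced})=O(\epsilon)$ for every $t\geq0$.
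\end{lemma}

\begin{proof}
 The set $A$ of balanced neighbours of $v$ has size at least $(\rho-3\epsilon)n$. By \eqref{eq:allsets}, every $S\subseteq V$ satisfies
 \[
  \PP(W_2\in S)\geq\frac{e_G(A,S)}{(\rho+\epsilon)^2n^2}\geq\frac{|S|}n-O(\epsilon)
  \quad\text{and}\quad
  \pi(S)\geq\frac{e_G(V,S)}{\rho n^2}\geq\frac{|S|}n-O(\epsilon).
 \]
 So both distributions are within $O(\epsilon)$ of uniform, and hence of each other. Further steps cannot increase the distance from $\pi$, so for $t\geq2$ the distribution of $W_t$ is within $O(\epsilon)$ of uniform, and $W_t$ is unbalanced with probability $O(\epsilon)$. For $t\leq1$ this probability is at most $2\epsilon n/d(v)=O(\epsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
 Take $k=2$ in Lemma~\ref{lem:main}. By Lemma~\ref{lem:mixing}, $\delta_2(v)=O(\epsilon)$ for every balanced $v$, and so
 \[
  \EE D\leq\sum_{t=0}^{\ell-1}\bigl(O(\epsilon)+\PP(W_t\text{ is unbalanced})\bigr)=O(\epsilon n^2).
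 \]
 By Markov's inequality, $D\leq\sqrt\epsilon n^2$ with probability $1-O(\sqrt\epsilon)$. When this and the conclusion of Lemma~\ref{lem:main} both hold, Proposition~\ref{prop:transfer} applies to $\GW$ with $\theta=3\sqrt\epsilon$.
\end{proof}

\section{Trees}
\label{sec:trees}

Let $T$ be a rooted tree. A \emph{random homomorphism} $\phi$ from $T$ to $G$ sends the root to a specified vertex and then, working away from the root, sends each vertex to a uniformly chosen neighbour of the image of its parent. Let $\GT$ be the spanning subgraph of $G$ formed by the images of the edges of $T$.

Barber and Long extended Theorem~\ref{thm:general} to trees of maximum degree at most $c\sqrt{\log n}$. They observed that it fails for the $n/2$-ary tree of depth $2$, and asked whether it suffices for the maximum degree to be small compared to $n$. We show that it does.

\begin{theorem}\label{thm:trees}
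 Let $\alpha,\rho,\eta,\epsilon$ and $G$ be as in Theorem~\ref{thm:general}. Suppose that $T$ is a rooted tree with $\alpha n^2$ edges and maximum degree at most $\epsilon n$, and that $\phi$ is a random homomorphism from $T$ to $G$ sending the root to a balanced vertex. Then, with probability $1-O(\epsilon^{1/4})$, the graph $\GT$ has $(p+O(\epsilon^{1/4}))m$ edges and is $\eta$-quasirandom.
\end{theorem}

One random choice can now affect a constant fraction of the edges within two generations, so here we return to the list model of \cite{BL}. We replace the block argument used there by a second moment calculation. Let $c_x$ be the number of children of $x\in V(T)$, and let $X_v=\sum_{x:\phi(x)=v}c_x$ be the number of edges of $T$ whose image leaves $v$.

\begin{lemma}\label{lem:visits}
 In the setting of Theorem~\ref{thm:trees}, $\EE\sum_v|X_v-\alpha n|=O(\sqrt\epsilon n^2)$.
\end{lemma}

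\begin{proof}
 Write $x'$ and $x''$ for the parent and grandparent of $x$. If $x''$ exists and $\phi(x')$ is balanced, give $x$ the weight
 \[
  w_x=\min\left(1,\frac1{n(P^2)_{\phi(x'')\phi(x)}}\right),
 \]
 and otherwise let $w_x=0$. Put $\tilde X_v=\sum_{x:\phi(x)=v}c_xw_x\leq X_v$.

 Given $\phi(x'')=u$, the displayed minimum has mean $\sum_v\min((P^2)_{uv},1/n)$, which is $1-O(\epsilon)$ for balanced $u$ by Lemma~\ref{lem:mixing}. Paths from the root map to random walks, so the same lemma shows that $\phi(x')$ and $\phi(x'')$ are balanced with probability $1-O(\epsilon)$. Hence $\EE w_x=1-O(\epsilon)$ whenever $x''$ exists. The remaining vertices have at most $\epsilon n+(\epsilon n)^2$ children in total, so
 \begin{equation}\label{eq:mass}
  \EE\sum_v\tilde X_v=(1-O(\epsilon))\ell .
 \end{equation}

 Next, $\sum_v\tilde X_v^2=\sum_{x,y}c_xc_yI_{xy}$, where $I_{xy}=w_xw_y$ if $\phi(x)=\phi(y)$ and $I_{xy}=0$ otherwise. There are three kinds of pair.
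 \begin{enumerate}
  \item[(i)] The pairs with $x=y$ contribute at most $\sum_xc_x^2\leq\epsilon n\ell$.
  \item[(ii)] If $x$ and $y$ are distinct siblings, then $\EE I_{xy}\leq1/((\rho-\epsilon)n)$, as their weights vanish unless the image of their parent is balanced. The sum of $c_xc_y$ over these pairs is at most $(\epsilon n)^2\ell$.
  \item[(iii)] For every other pair, $\EE I_{xy}\leq1/n$. To see this, suppose that $y$ is at least as far from the root as $x$. If $x=y'$, or $y''$ does not exist, then $I_{xy}=0$. Otherwise $x$ is neither $y'$ nor a descendant of $y'$. So, given $\phi(y'')=u$ and $\phi(x)=v$, we have $\phi(y)=v$ with probability $(P^2)_{uv}$, and in that event $w_y\leq1/(n(P^2)_{uv})$.
 \end{enumerate}
 Thus $\EE\sum_v\tilde X_v^2\leq\alpha^2n^3+O(\epsilon n^3)$. With \eqref{eq:mass} this gives $\EE\sum_v(\tilde X_v-\alpha n)^2=O(\epsilon n^3)$, and so $\EE\sum_v|\tilde X_v-\alpha n|=O(\sqrt\epsilon n^2)$ by the Cauchy--Schwarz inequality. Finally, $\EE\sum_v|X_v-\tilde X_v|=O(\epsilon n^2)$ by \eqref{eq:mass}.
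\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
 Give each $v\in V$ an infinite list of uniformly random neighbours, all entries being independent. Generate $\phi$ one vertex at a time, taking $\phi(x)$ to be the first unused entry on the list of $\phi(x')$. Then $\GT$ is obtained by joining each $v$ to the first $X_v$ entries on its list. Let $H$ be obtained by using the first $\alpha n$ entries instead. By Lemma~\ref{lem:visits} and Markov's inequality, with probability $1-O(\epsilon^{1/4})$ the two graphs differ in at most $\epsilon^{1/4}n^2$ edges.

 An edge $uv$ of $G$ with balanced ends belongs to $H$ with probability
 \[
  1-(1-1/d(u))^{\alpha n}(1-1/d(v))^{\alpha n}=p+O(\epsilon),
 \]
 so $\EE e_H(A,B)=p\,e_G(A,B)+O(\epsilon n^2)$ for all $A$ and $B$. Reveal the at most $\ell$ independent entries defining $H$ one by one. Each changes the conditional expectation of $e_H(A,B)$ by at most $2$. By Theorem~\ref{thm:azuma}, $e_H(A,B)$ is therefore within $4\sqrt{\ell n}$ of its mean except with probability at most $2e^{-2n}$. After a union bound over the $4^n$ pairs $(A,B)$, we see that, with probability $1-O(\epsilon^{1/4})$, Proposition~\ref{prop:transfer} applies to $\GT$ with $\theta=O(\epsilon^{1/4})$.
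\end{proof}

\end{document}
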